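# Reliability of Energy-Limited Gaussian Communication with Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study block coding over the additive white Gaussian noise channel with noiseless feedback, when the transmitter must respect its energy budget for every realization of the noise. Pinsker showed in 1968 that Shannon's sphere-packing exponent remains an upper bound on the reliability function in this setting. The bound is known to be tight at zero rate and above the critical rate. We show that it is tight at every rate below capacity, which determines the reliability function completely. We cast the design of the encoder as a Markov decision process whose state is the vector of log-likelihoods of the messages, and we construct an explicit function that satisfies its Bellman inequality with the optimal constant. The resulting scheme uses little interaction: with $N$ rounds of transmission, where $N$ does not grow with the blocklength, its exponent is within $O(N^{-1/2})$ of the optimum. We also obtain the reliability function with unlimited bandwidth, and the limiting exponent of a transmitter powered by a large rechargeable battery.

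## I. Introduction

Feedback does not change the capacity of a memoryless channel, but it can change how fast the error probability decays. On the Gaussian channel the size of this effect depends on how energy is counted. If only the expected energy is limited, the Schalkwijk–Kailath scheme makes the error probability decay doubly exponentially, and refinements of it do better still [2], [3]. These schemes rely on spending very large amounts of energy on rare noise realizations.

A transmitter with a finite energy store cannot do this, since its budget binds on every realization. Under such a hard limit the decay is only exponential. Pinsker [4] proved that the exponent is at most the sphere-packing exponent $E_{\mathrm{sp}}(R)$, which Shannon [5] had derived for codes without feedback.

Above the critical rate $R_{\mathrm{cr}}$, this exponent is achieved even without feedback [5]. At zero rate and signal-to-noise ratio $P$, feedback raises the exponent from $P/4$ to $E_{\mathrm{sp}}(0)=P/2$ [4]. The rates in between are harder, because exponentially many messages compete while the error event is governed by a few of them. To our knowledge, the reliability function has not previously been determined on the interval $0<R<R_{\mathrm{cr}}$.

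We show that the reliability function equals $E_{\mathrm{sp}}(R)$ throughout, and that a bounded number of feedback instants comes arbitrarily close to it (Section III). The method resembles the treatment of remotely powered channels in [1]. There, a multi-letter optimization is priced with a Lagrange multiplier, recast as a Markov decision process (MDP), and solved by exhibiting a solution of the Bellman equation. We cast the error probability in a similar form, with a multiplier pricing the rate (Section IV). The main step is to find a suitable Bellman function, together with a policy that controls its growth (Section V). Section VI gives a numerical example and two consequences.

*Related Work.* Wyner [6] analyzed the Schalkwijk–Kailath scheme under a hard energy limit, and Shepp, Wolf, Wyner and Ziv [7] treated two messages. Burnashev and Yamamoto [8] and Xiang and Kim [9] extended the zero-rate problem to noisy feedback.

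For discrete channels, fixed-length feedback coding goes back to Berlekamp [10]. Zigangirov [11] and D'yachkov [12] divided the messages among the inputs according to their current likelihoods, and attained the sphere-packing exponent down to a rate below $R_{\mathrm{cr}}$. Burnashev [13] improved the bound at lower rates. See [14] for an account of these results and [15] for the sphere-packing converse with feedback. Our policy belongs to the same family of likelihood-based schemes.

Several of our tools are borrowed. The Bellman function is a modification of Gallager's function [16]. Smoothing a maximum by a strongly concave penalty is standard in optimization [17], and capping the weights of a distribution is used in online learning [18]. Lemma 5 is a form of the moment argument behind random-coding bounds for list decoding [19]. Our contribution is the combination of these tools into a function whose growth can be held at the sphere-packing value in every state.

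## II. System Model

We first fix notation. Logarithms are natural. We write $|x|$ for the Euclidean norm, $\langle x,y\rangle$ for the inner product, $H(\cdot)$ for entropy and $D(\cdot\|\cdot)$ for relative entropy. The standard Gaussian density in any dimension is denoted by $\varphi$.

The channel output at time $t$ is
$$Y_t=X_t+Z_t,$$
where the $Z_t$ are independent standard Gaussian variables. The transmitter learns $Y_t$ before choosing $X_{t+1}$.

An $(M,n)$ code consists of measurable encoding functions
$$f_t:\{1,\dots,M\}\times\mathbb R^{t-1}\to\mathbb R,\qquad t=1,\dots,n,$$
and a decoder $g:\mathbb R^n\to\{1,\dots,M\}$. To send message $m$, the transmitter sets $X_t=f_t(m,Y^{t-1})$. The energy constraint is
$$\sum_{t=1}^n f_t(m,y^{t-1})^2\le nP\qquad\text{for every } m \text{ and every } y^{n-1}.\tag{1}$$
The error probability $P_e$ is averaged over a uniformly distributed message.

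**Definition 1.** A code has *$N$ rounds* if the block can be divided into $N$ fixed intervals such that the inputs in each interval depend only on the message and on the outputs of earlier intervals.

Such a code uses the feedback link at most $N-1$ times. Let $P_e^*(M,n)$ be the infimum of $P_e$ over all $(M,n)$ codes, and let $P_{e,N}^*(M,n)$ be the infimum over codes with $N$ rounds. For $R>0$ define
$$E(R)=\lim_{n\to\infty}-\frac1n\ln P_e^*(\lceil e^{nR}\rceil,n),$$
$$E_N(R)=\liminf_{n\to\infty}-\frac1n\ln P_{e,N}^*(\lceil e^{nR}\rceil,n).$$
We will show that the first limit exists. The capacity is $C=\frac12\ln(1+P)$.

## III. Reliability Function

It is convenient to write the sphere-packing exponent in parametric form. For $a\in[0,1]$ let
$$\omega=1+aP,\qquad \sigma^2=1+a(1-a)P,\tag{2}$$
so that $\omega=a^2P+\sigma^2$, and put
$$r(a)=\frac12\ln\frac{\omega}{\sigma^2},\qquad e(a)=\frac12\big[(1-a)P-\ln\sigma^2\big].\tag{3}$$
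We have $e^{2r(a)}=1+a^2P/\sigma^2$, and the derivative of $a^2/\sigma^2$ is $(2a+a^2P)/\sigma^4$. Hence $r$ increases strictly from $r(0)=0$ to $r(1)=C$. Define
$$E_{\mathrm{sp}}(R)=e(a),\qquad\text{where } r(a)=R.$$

This is the exponent in [5]. Indeed, with $\sin\vartheta=e^{-R}$, Shannon's expression is
$$\frac P2-\frac12G\sqrt P\cos\vartheta-\ln(G\sin\vartheta),$$
where $G$ is the positive root of $G^2-G\sqrt P\cos\vartheta-1=0$. That root is $G=\sqrt\omega$, and substituting it gives $e(a)$.

**Theorem 1.** *For every $P>0$ and $0<R<C$, the limit $E(R)$ exists and*
$$E(R)=E_{\mathrm{sp}}(R).$$

**Theorem 2.** *Let $0<R<C$, let $r(a)=R$, and put $L=\lceil\sigma^2/a\rceil$. Then for every $N\ge1$,*
$$E_N(R)\ge E_{\mathrm{sp}}(R)-\frac{4L(1+P)^2}{\sqrt N}.$$

The proofs are completed in Section V. In outline, the scheme works as follows. Before each round, both terminals compute a weight for every message from the past outputs. No weight exceeds $1/2$, and only a bounded number of messages have appreciable weight.

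These few messages are sent in two dimensions, along directions chosen so that the weighted mean of all the signals in those dimensions is zero. The cap of $1/2$ is exactly what makes this possible, by the triangle inequality. All other messages put their remaining energy into a random spherical code in the remaining dimensions. The few likely messages then cost nothing in the exponent, and the many unlikely ones behave as they would under list decoding.

The matching upper bound is known.

**Proposition 1** (Pinsker [4]). *For $0<R<C$,*
$$\limsup_{n\to\infty}-\frac1n\ln P_e^*(\lceil e^{nR}\rceil,n)\le E_{\mathrm{sp}}(R).$$

A short proof is included in Appendix A to keep the paper self-contained.

## IV. Markov Decision Process Formulation

Fix $M\ge2$, an integer $k\ge1$, and an energy $S>0$. Each round occupies $k+2$ channel uses, and every message spends exactly $S$ in each round.

### A. States, Actions and Costs

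The state is the vector $\ell\in\mathbb R^M$, where $\ell_m$ is the logarithm of the density of the outputs so far, given message $m$. Initially $\ell=0$.

An action assigns to each message a vector $x_m\in\mathbb R^{k+2}$ with $|x_m|^2=S$. If the output of the round is $y$, the state becomes $\ell+\delta(y)$, where
$$\delta_m(y)=\ln\varphi(y-x_m)=\ln\varphi(y)-\frac S2+\langle x_m,y\rangle.\tag{4}$$

After the last round the receiver chooses an index $\hat m$ with the largest $\ell_m$. Define the terminal cost
$$J_0(\ell)=\sum_{m\ne\hat m}e^{\ell_m}.$$
If $\ell^{(N)}$ denotes the final state, then
$$P_e=\frac1M\int J_0\big(\ell^{(N)}\big)\,dy_1\cdots dy_N,\tag{5}$$
where $y_j$ is the output of round $j$. Table I collects these elements.

**Table I. MDP formulation of the error probability**

| Element | Definition |
|---|---|
| state | $\ell\in\mathbb R^M$, the log-likelihoods of the messages |
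| action | $(x_1,\dots,x_M)$, the signals for the next round |
| action space | $M$-tuples of vectors of energy $S$ in $\mathbb R^{k+2}$ |
| disturbance | $y$, the output of the round |
| state dynamics | $\ell\mapsto\ell+\delta(y)$, as in (4) |
| terminal cost | $J_0(\ell)$, integrated as in (5) |

The value iteration for this problem is
$$J_{j+1}(\ell)=\inf_{x_1,\dots,x_M}\int J_j(\ell+\delta(y))\,dy.$$
We do not attempt to compute it, since the state has exponentially many coordinates. Instead we look for a function $F$ and a constant $\lambda$ such that $e^F$ dominates $J_0$ up to a controlled factor, and such that some action satisfies
$$\int e^{F(\ell+\delta(y))}\,dy\le\lambda\,e^{F(\ell)}\tag{6}$$
in every state. This is the multiplicative, one-sided form of the Bellman equation used in [1].

### B. The Bellman Function

Let $\rho>0$ be a multiplier for the rate, put $\gamma=1/(1+\rho)$, and let $K>0$. Let $\Theta$ be the set of probability vectors $\theta\in\mathbb R^M$ with $\theta_m\le1/2$ for all $m$. Define
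$$F(\ell)=\max_{\theta\in\Theta}\Big\{\langle\theta,\ell\rangle+\frac1\gamma H(\theta)-K|\theta|^2\Big\}.\tag{7}$$
The objective is strictly concave, so it has a unique maximizer $\theta^\star=\theta^\star(\ell)$. By compactness of $\Theta$, this maximizer is continuous in $\ell$. We call $\theta^\star_m$ the *weight* of message $m$.

Without the cap and the quadratic term, $e^F$ would be Gallager's expression $\big(\sum_me^{\gamma\ell_m}\big)^{1+\rho}$. That expression is at least the largest likelihood, which contributes nothing to the error probability. The cap removes this defect. The quadratic term prevents the weight of any single message from changing much in one round.

**Lemma 1.** *We have $F(0)\le(1+\rho)\ln M$, and $J_0(\ell)\le e^{K+F(\ell)}$ for every $\ell$.*

*Proof.* The first claim follows from $H(\theta)\le\ln M$.

For the second, let $\pi_m=e^{\ell_m}/J_0(\ell)$ for $m\ne\hat m$, and let $\pi_{\hat m}=0$. Then $\langle\pi,\ell\rangle+H(\pi)=\ln J_0(\ell)$. Let $m'$ maximize $\pi_m$, and obtain $\theta$ from $\pi$ by moving half of the mass at $m'$ to $\hat m$.

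The coordinates of $\theta$ at $m'$ and $\hat m$ are at most $1/2$. For any other $m$, we have $\pi_m\le\pi_{m'}$ and $\pi_m+\pi_{m'}\le1$, so $\pi_m\le 1/2$. Thus $\theta\in\Theta$.

Since $\ell_{\hat m}\ge\ell_{m'}$, we have $\langle\theta,\ell\rangle\ge\langle\pi,\ell\rangle$. Also $H(\theta)\ge H(\pi)$, $1/\gamma>1$ and $|\theta|^2\le1$. Using this $\theta$ in (7) gives $F(\ell)\ge\ln J_0(\ell)-K$. ∎

**Lemma 2.** *All weights $\theta^\star_m(\ell)$ are positive, and for every $\delta\in\mathbb R^M$,*
$$F(\ell+\delta)-F(\ell)\le\max_{\theta\in\Theta}\Big\{\langle\theta,\delta\rangle-\frac1\gamma D(\theta\|\theta^\star)-K|\theta-\theta^\star|^2\Big\}.\tag{8}$$

*Proof.* Write $\Phi(\theta)$ for the objective in (7). The uniform distribution belongs to $\Theta$. If $\theta^\star$ had a zero coordinate, a small move toward the uniform distribution would increase $\Phi$, because entropy has infinite slope at zero. So all weights are positive, and $\Phi$ is differentiable at $\theta^\star$.

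For every $\theta\in\Theta$, direct expansion gives
$$\Phi(\theta)=\Phi(\theta^\star)+\langle\nabla\Phi(\theta^\star),\theta-\theta^\star\rangle-\frac1\gamma D(\theta\|\theta^\star)-K|\theta-\theta^\star|^2.$$
The inner product is at most zero, since $\theta^\star$ maximizes $\Phi$ on the convex set $\Theta$. Adding $\langle\theta,\delta\rangle$ and maximizing over $\theta$ gives (8). ∎

## V. Coding Scheme

Fix $\eta>0$, and from now on take
$$K=\frac{4S}{\eta},\qquad L=\lceil1/\gamma\rceil.\tag{9}$$

### A. The Policy

In state $\ell$, call message $m$ *heavy* if $\theta^\star_m>\eta$, and *light* otherwise. Denote the two sets by $\mathcal H$ and $\mathcal L$. Note that $|\mathcal H|<1/\eta$.

**Lemma 3.** *There are unit vectors $u_m\in\mathbb R^2$, $m\in\mathcal H$, and a vector $v\in\mathbb R^2$ with $|v|\le1$, such that*
$$\sum_{m\in\mathcal H}\theta^\star_mu_m+\Big(\sum_{m\in\mathcal L}\theta^\star_m\Big)v=0.\tag{10}$$
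*They can be chosen as measurable functions of $\ell$.*

*Proof.* Let $h$ be the total weight of the heavy messages. If $h\le1/2$, take every $u_m=(1,0)$ and $v=(-h/(1-h),0)$.

If $h>1/2$, list the heavy messages by index. Let $m_0$ be the first one at which the running total of their weights exceeds $1/2$. Form three groups: the heavy messages before $m_0$, the message $m_0$ alone, and all the other messages.

Their weights $h_1,h_2,h_3$ sum to one, and each is at most $1/2$. For $h_2$ this is the cap in the definition of $\Theta$. They are therefore the side lengths of a possibly degenerate triangle, so there are unit vectors $e_1,e_2,e_3$ with $\sum_ih_ie_i=0$. Give each message the vector of its group, so that $v=e_3$. The law of cosines gives an explicit measurable choice of the three vectors. ∎

Write vectors in $\mathbb R^{k+2}$ as $x=(x',x'')$ with $x'\in\mathbb R^2$ and $x''\in\mathbb R^k$. Let $\xi_1,\dots,\xi_M$ be independent and uniformly distributed on the unit sphere of $\mathbb R^k$. The action in state $\ell$ is
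$$x_m=\begin{cases}\sqrt S\,(u_m,\ 0),&m\in\mathcal H,\\[2pt] \sqrt S\,\big(v,\ \sqrt{1-|v|^2}\;\xi_m\big),&m\in\mathcal L.\end{cases}\tag{11}$$
Every signal has energy exactly $S$. An independent set of vectors $\xi_m$ is drawn for each round before communication starts. We remove this randomness in Section V-C.

### B. The Bellman Inequality

We need two elementary estimates, which are proved in Appendix B. For $\xi$ uniform on the unit sphere of $\mathbb R^k$, let
$$\psi(z)=\mathbb E\,e^{\langle\xi,z\rangle},\qquad z\in\mathbb R^k.$$
For $\beta>1$, let $p_k=\Pr(\chi_k^2\ge k\beta)$, where $\chi^2_k$ is a chi-squared variable with $k$ degrees of freedom.

**Lemma 4.** *The function $t\mapsto\psi(tz)$ is nondecreasing on $[0,\infty)$, and*
$$1\le\psi(z)\le\frac1{p_k}\exp\Big(\frac{|z|^2}{2k\beta}\Big).$$

**Lemma 5.** *Let $w_1,\dots,w_J$ be independent nonnegative random variables. Let $T$ be their sum after the $L-1$ largest have been removed, with $T=0$ if $J<L$. Then*
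$$\mathbb E\,T^L\le\Big(\sum_{j}\mathbb E\,w_j\Big)^L.$$

The following proposition is the central estimate. It says that (6) holds on average over the spherical code.

**Proposition 2.** *Let $s=S/(k\beta)$ and suppose that $\gamma s+2L\eta<1$. Under the action (11), every state $\ell$ satisfies*
$$\mathbb E\int e^{F(\ell+\delta(y))}\,dy\le\lambda\,e^{F(\ell)},$$
*where the expectation is over $\xi_1,\dots,\xi_M$ and*
$$\lambda=2\Big(\frac2{p_k}\Big)^{1/\gamma}e^{-(1-L\eta)S/2}\,(1-\gamma s-2L\eta)^{-k/2}.\tag{12}$$

*Proof.* Fix $y=(y',y'')$ and the vectors $\xi_m$. By (4) and Lemma 2,
$$F(\ell+\delta(y))-F(\ell)\le\ln\varphi(y)-\frac S2+\max_{\theta\in\Theta}\Psi(\theta),\tag{13}$$
where, with $\Delta=\theta-\theta^\star$,
$$\Psi(\theta)=\sum_m\theta_m\langle x_m',y'\rangle+\sum_{m\in\mathcal L}\theta_m\langle x_m'',y''\rangle-\frac1\gamma D(\theta\|\theta^\star)-K|\Delta|^2.$$

For light messages put
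$$w_m=\theta^\star_m\exp\big(\gamma\langle x_m'',y''\rangle\big).$$
Let $\mathcal B$ consist of the $L-1$ light messages with the largest $w_m$, or of all light messages if there are fewer than $L-1$. Put $T=\sum_{m\in\mathcal L\setminus\mathcal B}w_m$. We bound $\Psi$ in three parts. The first two use the terms $K\Delta_m^2$ on the disjoint sets $\mathcal H$ and $\mathcal B$, and the third uses the relative entropy.

*1) The first two dimensions.* By (10), $\sum_m\theta^\star_mx_m'=0$. Also $\sum_m\Delta_m=0$, and all light messages have $x_m'=\sqrt S\,v$. Therefore
$$\sum_m\theta_m\langle x_m',y'\rangle=\sqrt S\sum_{m\in\mathcal H}\Delta_m\langle u_m-v,y'\rangle.$$
Since $|u_m-v|\le2$, and $bt-Kt^2\le b^2/(4K)$ for all real $b,t$,
$$\sum_m\theta_m\langle x_m',y'\rangle-K\sum_{m\in\mathcal H}\Delta_m^2\le|\mathcal H|\,\frac{S|y'|^2}{K}\le\frac{|y'|^2}{4}.\tag{14}$$
The last step uses $|\mathcal H|<1/\eta$ and (9).

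*2) The messages in $\mathcal B$.* For $m\in\mathcal B$ we have $0\le\theta_m\le\eta+|\Delta_m|$ and $|x_m''|\le\sqrt S$. Hence
$$\begin{aligned}\theta_m\langle x_m'',y''\rangle-K\Delta_m^2&\le\eta\sqrt S\,|y''|+\frac{S|y''|^2}{4K}\\&\le\frac\eta2\big(S+|y''|^2\big)+\frac{\eta}{16}|y''|^2\\&\le\eta\Big(\frac S2+|y''|^2\Big).\end{aligned}\tag{15}$$
There are fewer than $L$ such messages.

*3) The remaining messages.* Let $d_m=\langle x_m'',y''\rangle$ for $m\in\mathcal L\setminus\mathcal B$, and let $d_m=0$ otherwise. The Gibbs variational inequality gives
$$\sum_m\theta_md_m-\frac1\gamma D(\theta\|\theta^\star)\le\frac1\gamma\ln\sum_m\theta^\star_me^{\gamma d_m}\le\frac1\gamma\ln(1+T).\tag{16}$$

The right sides of (14)–(16) do not depend on $\theta$. Adding the three bounds and substituting in (13), we obtain
$$e^{F(\ell+\delta(y))-F(\ell)}\le\varphi(y)\,e^{-(1-L\eta)S/2}\exp\Big(\frac{|y'|^2}4+L\eta|y''|^2\Big)(1+T)^{1/\gamma}.\tag{17}$$

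Only $T$ on the right side depends on the vectors $\xi_m$. For fixed $y$, the variables $w_m$ are independent. Write $\bar\psi=\psi(\gamma\sqrt S\,y'')$. By the monotonicity in Lemma 4,
$$\sum_{m\in\mathcal L}\mathbb E\,w_m=\sum_{m\in\mathcal L}\theta^\star_m\,\psi\big(\gamma\sqrt{S(1-|v|^2)}\;y''\big)\le\bar\psi.$$
Consequently,
$$\begin{aligned}\mathbb E(1+T)^{1/\gamma}&\overset{\text{(i)}}{\le}\big(1+(\mathbb E\,T^L)^{1/L}\big)^{1/\gamma}\\&\overset{\text{(ii)}}{\le}(1+\bar\psi)^{1/\gamma}\\&\overset{\text{(iii)}}{\le}\Big(\frac2{p_k}\Big)^{1/\gamma}\exp\Big(\frac{\gamma s|y''|^2}2\Big).\end{aligned}\tag{18}$$
Here (i) follows from $1/\gamma\le L$, the monotonicity of moment norms and Minkowski's inequality; (ii) is Lemma 5; and (iii) uses both bounds in Lemma 4.

Finally, insert (18) into the expectation of (17) and integrate over $y$. In dimension $j$,
$$\int\varphi(z)e^{c|z|^2/2}\,dz=(1-c)^{-j/2}\qquad\text{for } c<1.$$
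The integral over $y'$ equals $2$, and the integral over $y''$ equals $(1-\gamma s-2L\eta)^{-k/2}$. This gives (12). ∎

### C. Proofs of the Theorems

Iterating the Bellman inequality gives a bound at finite blocklength.

**Proposition 3.** *Under the assumption of Proposition 2, for every $N\ge1$ there is a deterministic code with $M$ messages and $N$ rounds of length $k+2$, which spends energy exactly $S$ in each round and satisfies*
$$P_e\le e^{4S/\eta}\,\lambda^N M^\rho.\tag{19}$$

*Proof.* Use the policy (11) in every round. The state at the beginning of round $j$ depends only on earlier outputs and on the spherical codes of earlier rounds. It does not depend on the code drawn for round $j$.

We may therefore apply Proposition 2 to rounds $N,N-1,\dots,1$ in turn. All integrands are nonnegative, so the order of integration is immaterial. By (5) and Lemma 1,
$$\mathbb E\,P_e\le\frac{e^K}M\,\mathbb E\int e^{F(\ell^{(N)})}\,dy_1\cdots dy_N\le\frac{e^K}M\,\lambda^Ne^{F(0)}\le e^K\lambda^NM^\rho.$$
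Some realization of the $N$ spherical codes meets this bound. Fixing it yields a deterministic code. ∎

*Proof of Theorem 2.* Let $r(a)=R$, so that $0<a<1$. Choose
$$\gamma=\frac a{\sigma^2},\qquad\beta=e^{2R}=\frac\omega{\sigma^2}.$$
Since $\sigma^2\ge1>a$, we have $0<\gamma<1$. The value of $L$ in (9) agrees with that in the theorem.

Given $n$, take $k=\lfloor n/N\rfloor-2$, $S=kP$ and $M=\lceil e^{nR}\rceil$. Any leftover channel uses carry the input zero and are ignored by the decoder. The constraint (1) holds because $NS\le nP$.

With these choices $s=P/\beta$, and (2) gives
$$1-\gamma s=1-\frac{aP}\omega=\frac1\omega,\qquad\frac{\beta-1}\gamma=aP.\tag{20}$$
Cramér's theorem [20], applied to the squares of independent standard Gaussian variables, states that
$$\lim_{k\to\infty}-\frac1k\ln p_k=\frac12(\beta-1-\ln\beta)=\frac{\beta-1}2-R.$$
Suppose that $2L\eta\omega<1$, which by (20) is the assumption of Proposition 2. Then (12) and (20) yield
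$$\begin{aligned}\lim_{k\to\infty}\Big(-\frac{\ln\lambda}k\Big)-\rho R&=\frac{(1-L\eta)P}2+\frac12\ln\Big(\frac1\omega-2L\eta\Big)-\frac{aP}2+\frac R\gamma-\rho R\\&=e(a)-\frac{L\eta P}2+\frac12\ln(1-2L\eta\omega).\end{aligned}\tag{21}$$
The second line uses $1/\gamma-\rho=1$ and $R-\frac12\ln\omega=-\frac12\ln\sigma^2$.

Since $k/n\to1/N$, Proposition 3 now gives
$$E_N(R)\ge E_{\mathrm{sp}}(R)-\frac{L\eta P}2+\frac12\ln(1-2L\eta\omega)-\frac{4P}{\eta N}.\tag{22}$$

If $\sqrt N\ge4L(1+P)$, take $\eta=1/\sqrt N$. Then $2L\eta\omega\le1/2$, because $\omega\le1+P$. Using $\ln(1-t)\ge-2t$ for $0\le t\le1/2$, the total loss in (22) is at most
$$\frac{LP/2+2L(1+P)+4P}{\sqrt N}\le\frac{4L(1+P)^2}{\sqrt N}.$$
If $\sqrt N<4L(1+P)$, the right side of the bound in the theorem is negative, since $E_{\mathrm{sp}}(R)\le P/2$. The bound then holds trivially. ∎

*Proof of Theorem 1.* For every $N$, we have $P_e^*\le P_{e,N}^*$. Letting $N\to\infty$ in Theorem 2 gives
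$$\liminf_{n\to\infty}-\frac1n\ln P_e^*(\lceil e^{nR}\rceil,n)\ge E_{\mathrm{sp}}(R).$$
Proposition 1 gives the reverse inequality for the upper limit. ∎

*Remark.* The transmitter does not need the output sequence itself. Before each round it suffices for the receiver to report the heavy messages, of which there are fewer than $1/\eta$, together with the planar vectors of Lemma 3.

## VI. Examples

### A. A Numerical Comparison

Let $P=3$, so that $C=0.693$ and $R_{\mathrm{cr}}=0.383$ nats. Table II compares Theorem 1 with Shannon's achievable exponent for codes without feedback [5].

**Table II. Error exponents for $P=3$**

| $a$ | $R$ | $E(R)$ with feedback | Shannon's lower bound without feedback |
|---|---|---|---|
| $\to0$ | $\to0$ | 1.500 | 0.750 |
| 0.250 | 0.057 | 0.902 | 0.505 |
| 0.500 | 0.178 | 0.470 | 0.339 |
| 0.768 | 0.383 | 0.134 | 0.134 |

Without feedback, no positive rate has an exponent above $P/4=0.75$ [5]. With feedback, the exponent at rate $0.057$ already exceeds this value.

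### B. Unlimited Bandwidth

Suppose the transmitter has total energy $\mathcal E$ on every realization and may use the channel any finite number of times. Let $P_e^*(M;\mathcal E)$ be the infimum of the error probability over such feedback codes. Capacity in this model is $1/2$ nat per unit energy.

**Proposition 4.** *For $0<\kappa<1/2$,*
$$\lim_{\mathcal E\to\infty}-\frac1{\mathcal E}\ln P_e^*(\lceil e^{\kappa\mathcal E}\rceil;\mathcal E)=\frac12\big(1-\sqrt{2\kappa}\big)^2.$$

The proof is in Appendix C. Without feedback, the same expression holds for $\kappa\ge1/8$, but the exponent is only $1/4-\kappa$ for $\kappa<1/8$ [19].

### C. A Rechargeable Battery

Consider the store-and-use model of [1] with a constant supply. A battery of size $\bar B$ starts full and receives $P$ units of energy in each slot. Its level satisfies
$$B_{t+1}=\min\{B_t+P,\bar B\}-X_t^2\ge0.$$

**Proposition 5.** *For $0<R<C$, the error exponent with feedback in this model, defined by either the upper or the lower limit in $n$, converges to $E_{\mathrm{sp}}(R)$ as $\bar B\to\infty$.*

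This is also proved in Appendix C. It uses the fact that the scheme spends the same energy in every round.

## VII. Conclusion

We determined the reliability function of the Gaussian channel with noiseless feedback under a hard energy limit. It coincides with the sphere-packing exponent at all rates below capacity. The proof treats the encoder as the controller of an MDP and certifies its performance through an explicit Bellman inequality. The same inequality shows that a fixed number of rounds suffices to come within any prescribed distance of the optimal exponent.

Some questions remain. We do not know whether the $N^{-1/2}$ dependence in Theorem 2 is the best possible. The policy requires the likelihoods of all the messages, and an efficient implementation would be of interest. Our argument also relies on the two terminals agreeing exactly on the state, so it does not cover noisy feedback.

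## Appendix A: Proof of Proposition 1

We use a standard change of measure. Choose $a\in(0,1)$ with $r(a)<R$, and let $\omega$ and $\sigma$ be as in (2). Fix a code with $M=\lceil e^{nR}\rceil$ messages.

Let $W_m$ be the output density given message $m$. Let $V_m$ be the output density when the same encoder is run over the channel $Y_t=aX_t+\sigma Z_t$. Let $Q$ be the density of $n$ independent Gaussian variables of mean zero and variance $\omega$. Under $V_m$,
$$\ln\frac{V_m}{W_m}=\sum_{t=1}^n\Big[-\ln\sigma+\frac{\sigma^2-1}2Z_t^2+\frac{(1-a)^2}2X_t^2-\sigma(1-a)X_tZ_t\Big],\tag{23}$$
$$\ln\frac{V_m}{Q}=\sum_{t=1}^n\Big[\frac12\ln\frac\omega{\sigma^2}-\frac{Z_t^2}2+\frac{(aX_t+\sigma Z_t)^2}{2\omega}\Big].\tag{24}$$

By (1), $\sum_tX_t^2\le nP$. The sum $\sum_tZ_t^2$ has mean $n$ and variance $2n$. Since $X_t$ is a function of $Z^{t-1}$,
$$\mathbb E\Big(\sum_tX_tZ_t\Big)^2=\mathbb E\sum_tX_t^2\le nP.$$
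We also have
$$-\ln\sigma+\frac{\sigma^2-1}2+\frac{(1-a)^2P}2=e(a),\qquad a^2P+\sigma^2=\omega.$$

Fix $\epsilon>0$ with $r(a)+\epsilon<R$, and define
$$\mathcal A_m=\big\{V_m\le e^{n(e(a)+\epsilon)}W_m,\ \ V_m\le e^{n(r(a)+\epsilon)}Q\big\}.$$
Chebyshev's inequality shows that $V_m(\mathcal A_m)\ge3/4$ for all large $n$, uniformly in the code and in $m$.

Let $\mathcal D_m$ be the decoding region of message $m$. These regions are disjoint, so for large $n$,
$$\frac1M\sum_mV_m(\mathcal A_m\cap\mathcal D_m)\le\frac{e^{n(r(a)+\epsilon)}}M\le\frac14.$$
Hence
$$P_e\ge\frac1M\sum_mW_m(\mathcal A_m\setminus\mathcal D_m)\ge\frac12e^{-n(e(a)+\epsilon)}.\tag{25}$$
Let $n\to\infty$, then $\epsilon\to0$, and finally let $r(a)$ increase to $R$. ∎

## Appendix B: Proofs of Lemmas 4 and 5

*Proof of Lemma 4.* By symmetry, $\psi(tz)=\mathbb E\cosh(t\langle\xi,z\rangle)$. This is at least one and is nondecreasing in $t\ge0$.

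A standard Gaussian vector in $\mathbb R^k$ can be written as $\chi_k\xi$, with $\chi_k$ independent of $\xi$. Therefore
$$\exp\Big(\frac{|z|^2}{2k\beta}\Big)=\mathbb E\,\psi\Big(\frac{\chi_k}{\sqrt{k\beta}}\,z\Big)\ge\Pr(\chi_k^2\ge k\beta)\,\psi(z).\qquad∎$$

*Proof of Lemma 5.* Assume $J\ge L$, since otherwise $T=0$. Removing any $L-1$ or fewer of the $w_j$ leaves a sum of at least $T$. Summing over $j_L$ first, then over $j_{L-1}$, and so on, we obtain
$$\sum_{j_1,\dots,j_L\ \text{distinct}}w_{j_1}\cdots w_{j_L}\ge T^L.$$
By independence, the expectation of the left side is
$$\sum_{j_1,\dots,j_L\ \text{distinct}}\mathbb Ew_{j_1}\cdots\mathbb Ew_{j_L}\le\Big(\sum_j\mathbb Ew_j\Big)^L.\qquad∎$$

## Appendix C: Proofs of Propositions 4 and 5

*Proof of Proposition 4.* For achievability, fix $a$ with $\sqrt{2\kappa}<a<1$. As $P\to0$, (3) gives
$$\frac{r(a)}P\to\frac{a^2}2,\qquad\frac{e(a)}P\to\frac{(1-a)^2}2.$$
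Take $P$ small enough that $r(a)>\kappa P$, and apply Theorem 1 at rate $r(a)$ with $n=\lfloor\mathcal E/P\rfloor$. For large $\mathcal E$ the code has at least $\lceil e^{\kappa\mathcal E}\rceil$ messages. Keeping those with the smallest error probabilities does not increase the average error.

Thus the exponent per unit energy is at least $e(a)/P$. Let $P\to0$, and then let $a$ decrease to $\sqrt{2\kappa}$.

For the converse, fix $0<a<\sqrt{2\kappa}$ and repeat Appendix A with $\sigma=\omega=1$. The log-likelihood ratios (23) and (24) become
$$\frac{(1-a)^2}2\sum_tX_t^2-(1-a)\sum_tX_tZ_t\qquad\text{and}\qquad\frac{a^2}2\sum_tX_t^2+a\sum_tX_tZ_t.$$
Here $\sum_tX_t^2\le\mathcal E$ and $\mathbb E(\sum_tX_tZ_t)^2\le\mathcal E$, whatever the number of channel uses. For small $\epsilon>0$ and large $\mathcal E$, the argument leading to (25) therefore gives
$$P_e\ge\frac12\exp\Big(-\mathcal E\Big[\frac{(1-a)^2}2+\epsilon\Big]\Big).$$
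Let $\epsilon\to0$, and let $a$ increase to $\sqrt{2\kappa}$. ∎

*Proof of Proposition 5.* The total energy spent in $n$ slots is at most $nP+\bar B$. For any $P'>P$ this is at most $nP'$ when $n$ is large. Proposition 1 and the continuity of $E_{\mathrm{sp}}$ in $P$ then show that the exponent is at most $E_{\mathrm{sp}}(R)$, for every $\bar B$.

For the lower bound, choose $\gamma$ and $\beta$ as in the proof of Theorem 2. Fix $k$, and fix $\eta>0$ with $2L\eta\omega<1$. Use Proposition 3 with $S=kP$ and $N=\lfloor n/(k+2)\rfloor$.

Suppose $\bar B\ge2kP$. We claim that the battery holds at least $kP$ at the start of every round, so that the code is admissible. This holds initially. If no energy overflows during a round, the battery gains $(k+2)P$ and spends $kP$, so its level does not fall. If energy overflows, the battery is full at that moment, and it ends the round with at least $\bar B-kP\ge kP$. The claim follows by induction.

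The factor $e^{4S/\eta}$ in (19) is now independent of $n$. The exponent is therefore at least $-(\ln\lambda)/(k+2)-\rho R$. By (21), this tends to $E_{\mathrm{sp}}(R)$ as $k\to\infty$ and then $\eta\to0$. ∎
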